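\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{\bf Simultaneous confidence bands of minimum volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simultaneous confidence bands for a linear regression function can have many shapes. An established way to compare them is by the volume of the set of parameters whose regression functions lie inside the band. If the covariates are restricted, best bands in this sense have been determined only within special families. In this paper we determine the best band among all shapes, for simple linear regression on any compact interval and for multiple linear regression on the usual ellipsoidal regions. The result holds for every sample size and every confidence level. The optimal confidence set is unique, and its two constants solve two monotone scalar equations. The resulting band is also minimax for the expected volume among all bands, including those whose shape depends on the data. Moreover, we show that the hyperbolic band is not optimal on any compact region with interior points, and we give a necessary and sufficient condition for the optimality of the constant width and three-segment bands. The results are illustrated by the comparison of two dose response lines.
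\end{abstract}

\section{Introduction}\label{sec1}

A simultaneous confidence band covers a regression function over a whole covariate region with a prescribed probability. Such bands are used to report the uncertainty of a fitted curve and to assess how far two curves can be apart (\citealp{liu2009a}). The classical choice is the hyperbolic band of \cite{working1929} and \cite{scheffe1953}, whose width is proportional to the standard error of the fit. In most applications the covariates are restricted, and exact hyperbolic bands are available for intervals (\citealp{wynn1971}) and for ellipsoidal regions (\citealp{casella1980}). The constant width band of \cite{gafarian1964} and the three-segment band of \cite{bowden1966} are common alternatives. As all these bands can be calibrated to the same level, it is natural to ask which shape is best.

Two criteria have been used for this purpose; see \cite{liu2010b} for an overview. The average width was studied by \cite{hoel1951}, \cite{bohrer1973} and \cite{naiman1984}, and requires the choice of a weight on the covariate region. \cite{liu2007} proposed instead to measure the set of all parameters which the band does not exclude. This minimum volume confidence set criterion needs no weight, and the ranking of bands does not change under linear reparametrization. For unrestricted covariates the hyperbolic band is optimal, because its confidence set is the usual ellipsoid. On a bounded region no band has this ellipsoid as its confidence set, and the problem is of a different nature. \cite{liu2007} compared hyperbolic and three-segment bands on an interval, and \cite{liu2009b} compared hyperbolic and constant width bands in multiple regression. \cite{liu2010a} introduced two larger families, the inner-hyperbolic and the outer-hyperbolic bands, and located the best member of each by a numerical search. Ellipsoidal regions were treated in the same spirit by \cite{ahkine2011}.

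In these papers the shape of the band is confined to a family with finitely many parameters. To our knowledge it has remained open which band is optimal among all shapes, even for a straight line on an interval.

In this paper we solve the problem for the regions just mentioned. In Section~\ref{sec2} we construct the optimal band. It has the inner-hyperbolic form proposed by \cite{liu2010a}, and its constants are determined by a balance equation. We also show that the band is minimax among all confidence bands. In Section~\ref{sec3} we decide when the classical bands are optimal, and in Section~\ref{sec4} we specialize the construction to the difference of two dose response lines. All proofs are given in an appendix.

\section{Methodology}\label{sec2}

\subsection{Bands and their confidence sets}\label{sec2.1}

Consider the model
\[
Y_i=m(x_i,\beta)+\eta_i,\qquad m(x,\beta)=(1,x^T)\beta,\qquad i=1,\dots,n,
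\]
where $x_i\in\R^k$, $\beta\in\R^p$, $p=k+1\ge2$, and the errors are independent $\mathcal N(0,\sigma^2)$ variables. We assume that the design matrix has rank $p$ and that $\nu=n-p\ge1$. The least squares estimate $\hat\beta\sim\mathcal N(\beta,\sigma^2V)$ is independent of the variance estimate $\hat\sigma^2\sim\sigma^2\chi^2_\nu/\nu$, and the positive definite matrix $V$ is known.

A band over a region $\cX\subset\R^k$ is a pair of data dependent functions $L,U:\cX\to[-\infty,\infty]$. Its confidence set is
\[
C=\{b\in\R^p:\ L(x)\le m(x,b)\le U(x)\text{ for all }x\in\cX\}.
\]
We require the event $b\in C$ to be jointly measurable in $b$ and the data. The band has level $1-\alpha$ if $\PP_{\beta,\sigma}(\beta\in C)\ge1-\alpha$ for all $\beta$ and $\sigma$. We call it \emph{standard} if
\begin{equation}\label{standard}
L(x)=m(x,\hat\beta)+\hat\sigma\,\ell(x),\qquad U(x)=m(x,\hat\beta)+\hat\sigma\,u(x)
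\end{equation}
with non-random functions $\ell$ and $u$. No symmetry or continuity of these functions is assumed. For a standard band $\vol(C)/\hat\sigma^p$ is a constant. A standard band of level $1-\alpha$ is called \emph{optimal} if no other standard band of this level has a smaller constant. This is the criterion of \cite{liu2007}.

We consider bounded regions of the form
\begin{equation}\label{region}
\cX=\Big\{x\in\R^k:\ \operatorname{Corr}\big(m(x,\hat\beta),m(x_*,\hat\beta)\big)\ge(1+a^2)^{-1/2}\Big\},
\end{equation}
where $x_*\in\R^k$ and $a>0$. There are two main examples.
\begin{itemize}
\item[(i)] If $k=1$, every interval $[x_L,x_U]$ with $x_L<x_U$ is of this form, whatever the design. Here $a^2=(1-\varrho)/(1+\varrho)$, where $\varrho$ is the correlation of the fitted values at the two end points. The point $x_*$ is the one in the interval whose fitted value is equally correlated with both.
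\item[(ii)] Let $\bar x$ be the mean of the design points and $S=n^{-1}\sum_i(x_i-\bar x)(x_i-\bar x)^T$. The choice $x_*=\bar x$ gives the ellipsoid $(x-\bar x)^TS^{-1}(x-\bar x)\le a^2$.
\end{itemize}

Choose a $p\times p$ matrix $A$ with $AA^T=V$ such that $A^T(1,x_*^T)^T$ is a positive multiple of the first unit vector. The map which sends $x$ to the direction of $A^T(1,x^T)^T$ is a homeomorphism from $\R^k$ onto an open hemisphere, and \eqref{region} is the preimage of a closed spherical cap. Since $\cX$ is compact, the part of the cap inside the hemisphere is both open and closed in the cap, and is therefore the whole cap. We can thus write
\[
A^T\binom1x=\kappa(x)\binom1{z(x)},\qquad x\in\cX,
\]
where $\kappa$ is affine and positive, and $z$ is a bijection from $\cX$ onto the ball $\{z\in\R^k:|z|\le a\}$. In example (ii) we may take $\kappa(x)=n^{-1/2}$ and $z(x)=S^{-1/2}(x-\bar x)$.

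The pivot $T=A^{-1}(\beta-\hat\beta)/\hat\sigma$ has the density $f(|T|^2)$, where
\begin{equation}\label{density}
f(s)=\frac{\Gamma((\nu+p)/2)}{\Gamma(\nu/2)(\nu\pi)^{p/2}}\Big(1+\frac s\nu\Big)^{-(\nu+p)/2}.
\end{equation}
If we write $T=(t,y)\in\R\times\R^k$, then
\begin{equation}\label{pivot}
m(x,\beta)-m(x,\hat\beta)=\hat\sigma\,\kappa(x)\big(t+z(x)^Ty\big).
\end{equation}
The \emph{hyperbolic band} has half-width $c\,\hat\sigma\kappa(x)\sqrt{1+|z(x)|^2}$. We call the band with half-width $h\,\hat\sigma\kappa(x)$ the \emph{linear band}. It is the constant width band in example (ii). In example (i) it is the three-segment band whose widths at the end points are proportional to the standard errors.

\subsection{The optimal band}\label{sec2.2}

\begin{algorithm}\label{alg} (construction of the minimum volume band)
\begin{itemize}
\item[(1)] For $h>0$ and $h/\sqrt{1+a^2}\le R\le h/a$ put
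\[
r_1=\max\Big\{0,\ \frac{ah-\sqrt{(1+a^2)R^2-h^2}}{1+a^2}\Big\}.
\]
Determine $R=R(h)$ from the balance equation
\begin{equation}\label{balance}
B(h,R):=\int_{r_1}^{h/a}\Big\{f\big(r^2+(h-ar)^2\big)-f(R^2)\Big\}\,r^{k-1}\,dr=0 .
\end{equation}
\item[(2)] With this value of $R$ define
\[
G_h(r)=\begin{cases}\sqrt{R^2-r^2},&0\le r<r_1,\\ \max\{h-ar,0\},&r\ge r_1,\end{cases}
\]
and determine $h$ from
\begin{equation}\label{level}
\gamma(h):=\frac{4\pi^{k/2}}{\Gamma(k/2)}\int_0^{h/a}\int_0^{G_h(r)}f(r^2+t^2)\,dt\;r^{k-1}\,dr=1-\alpha .
\end{equation}
\item[(3)] Put $s_1=r_1/(h-ar_1)$ and
\[
w(s)=\begin{cases}R\sqrt{1+s^2},&0\le s<s_1,\\ h-(a-s)\,r_1,&s_1\le s\le a.\end{cases}
\]
The band is
\begin{equation}\label{band}
m(x,\hat\beta)\ \pm\ \hat\sigma\,\kappa(x)\,w\big(|z(x)|\big),\qquad x\in\cX .
\end{equation}
\end{itemize}
\end{algorithm}

If $r_1>0$, the band \eqref{band} is hyperbolic in the inner part $|z(x)|\le s_1$ of the region and continues along tangent lines in the outer part. If $r_1=0$, it is the linear band. Our main result states that no other shape does better. It is proved in Appendices~\ref{sec61}--\ref{sec63}.

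\begin{theorem}\label{thm1}
Let $\cX$ be a bounded region of the form \eqref{region}, and let $0<\alpha<1$.
\begin{itemize}
\item[(a)] The functions $R\mapsto B(h,R)$ and $h\mapsto\gamma(h)$ are continuous and strictly increasing. Each of the equations \eqref{balance} and \eqref{level} has exactly one solution.
\item[(b)] The band \eqref{band} has coverage probability exactly $1-\alpha$.
\item[(c)] Let $C^*$ be its confidence set. The confidence set $C$ of any standard band of level $1-\alpha$ satisfies
\[
\vol(C)\ \ge\ \vol(C^*)=\hat\sigma^p\sqrt{\det V}\;\frac{4\pi^{k/2}}{\Gamma(k/2)}\int_0^{h/a}G_h(r)\,r^{k-1}\,dr .
\]
Equality holds only if $C=C^*$. In that case the competing band contains the band \eqref{band} at every $x\in\cX$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem1}
In the coordinates $(t,y)$ the set $C^*$ is a body of revolution, bounded by two conical pieces and, if $r_1>0$, two caps of the sphere of radius $R$. Equation \eqref{balance} says that the average of the density of $T$ over the conical pieces equals its value on this sphere.

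The proof uses only that $f$ is continuous and strictly decreasing. It therefore also covers a known variance, with $\hat\sigma=\sigma$ and $f(s)=(2\pi)^{-p/2}e^{-s/2}$. As infinite limits are allowed in \eqref{standard}, the lower bound in (c) also applies to bands over any subset of $\cX$.
\end{remark}

\subsection{Bands of data dependent shape}\label{sec2.3}

The form \eqref{standard} excludes bands built on shrinkage estimates, and bands whose shape is chosen after looking at the data. The next result shows that such bands cannot reduce the maximal expected volume. The proof is given in Appendix~\ref{sec64}.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem~\ref{thm1}, the confidence set $C$ of any band of level $1-\alpha$ satisfies
\[
\sup_{\beta,\sigma}\ \sigma^{-p}\,\E_{\beta,\sigma}\vol(C)\ \ge\ \sigma^{-p}\,\E_{\beta,\sigma}\vol(C^*),
\]
where the right-hand side does not depend on $\beta$ or $\sigma$.
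\end{theorem}

\section{Finite sample comparison with the classical bands}\label{sec3}

We now ask when one of the classical bands is already optimal. For the hyperbolic band the answer does not require \eqref{region}, and it includes rectangular regions.

\begin{theorem}\label{thm3}
Let $\cX\subset\R^k$ be any compact set with non-empty interior, and let $0<\alpha<1$. The hyperbolic band, with half-width $c\,\hat\sigma\{(1,x^T)V(1,x^T)^T\}^{1/2}$ and coverage probability $1-\alpha$, is not optimal.
\end{theorem}

For the linear band the answer depends on the size of the region.

\begin{theorem}\label{thm4}
Let $\cX$ be a bounded region of the form \eqref{region}, and let $h$ be the critical value of the linear band with coverage probability $1-\alpha$. This band is optimal if and only if
\begin{equation}\label{crit}
k\int_0^1f\Big(h^2\Big\{(1-s)^2+\frac{s^2}{a^2}\Big\}\Big)\,s^{k-1}\,ds\ \le\ f(h^2).
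\end{equation}
For fixed $k$, $\nu$ and $\alpha$, condition \eqref{crit} holds for all sufficiently small $a$. It fails for every $\nu$ and $\alpha$ if
\begin{equation}\label{never}
a^2\ \ge\ \frac{k+1}{k+3}.
\end{equation}
\end{theorem}

Both results are proved in Appendix~\ref{sec65}. In simple linear regression \eqref{never} means that the fitted values at the end points have correlation $\varrho\le1/3$. In example (ii) the average of $|S^{-1/2}(x_i-\bar x)|^2$ over the design is $k$. An ellipsoid which contains the design points therefore has $a^2\ge k$ and satisfies \eqref{never}. In this situation the band \eqref{band} strictly improves both classical bands at every level.

\section{Dose response example}\label{sec4}

Suppose that straight lines are fitted in two independent groups of sizes $n_1$ and $n_2$, with a common error variance and possibly different dose levels. We want a band for the difference of the two lines over a dose range $[x_L,x_U]$. Theorems~\ref{thm1}, \ref{thm3} and~\ref{thm4} depend on the model only through the pivot $T$. They thus apply with $k=1$, $\nu=n_1+n_2-4$ and $V=V_1+V_2$, where $V_1$ and $V_2$ belong to the two groups.

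Let $\sigma v_L$ and $\sigma v_U$ be the standard deviations of the estimated difference at the end points, and let $\varrho$ be the correlation of these two estimates. Then $a^2=(1-\varrho)/(1+\varrho)$, and at the dose $x=(1-\xi)x_L+\xi x_U$ we have
\[
\kappa(x)=\frac{(1-\xi)v_L+\xi v_U}{\sqrt{1+a^2}},\qquad
z(x)=a\,\frac{\xi v_U-(1-\xi)v_L}{\xi v_U+(1-\xi)v_L}.
\]
The balance equation can be expressed through the distribution function $F$ of Student's distribution with $\nu+1$ degrees of freedom. Put
\[
d=\frac h{\sqrt{1+a^2}},\qquad e=\sqrt{R^2-d^2},\qquad \tau=\sqrt{\frac{\nu+1}{\nu+d^2}} .
\]
The substitution $v=r\sqrt{1+a^2}-ad$ gives $r^2+(h-ar)^2=d^2+v^2$, and $f(d^2+v^2)$ is proportional to $F'(\tau v)$. Hence \eqref{balance} becomes
\[
F(c_1)+F(c_2)-1=(c_1+c_2)\,F'(\tau e),\qquad c_1=\tau\min\{e,ad\},\quad c_2=\tau d/a .
\]

Assume now that all doses lie in $[x_L,x_U]$. In each group $(\bar x-x_L)(x_U-\bar x)\ge S$, as one sees by averaging $(x_i-x_L)(x_U-x_i)\ge0$. The covariance of the fitted values at the end points is a positive multiple of $1-(\bar x-x_L)(x_U-\bar x)/S$, and so is not positive. Adding over the two groups gives $\varrho\le0$. By Theorem~\ref{thm4} the optimal band then has a hyperbolic middle part and two straight outer parts, for any allocation of the patients and any level.

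\section{Conclusion}\label{sec5}

We determined the simultaneous confidence band whose confidence set has minimum volume, for intervals in simple linear regression and for the ellipsoidal regions \eqref{region} in multiple regression. The inner-hyperbolic form turns out to be optimal among all shapes and minimax among all bands. Its volume is an exact benchmark against which the efficiency of any other band can be computed.

Our argument uses the rotational symmetry of \eqref{region}. For rectangles, and for ellipsoids which are not of this form, we obtained only the lower bound in Remark~\ref{rem1} and the fact that the hyperbolic band can be improved. The optimal band for these regions is left for future research.

\section{Appendix: Proofs}\label{sec6}

We first check that the construction is well defined (Section~\ref{sec61}). The main step is an inequality between probability and volume which holds for the confidence set of every band (Section~\ref{sec62}). The theorems are then proved in Sections~\ref{sec63}--\ref{sec65}.

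Write $P(K)=\int_Kf(|T|^2)\,dT$, and let $\cK$ be the class of all sets
\begin{equation}\label{class}
K=\big\{(t,y)\in\R\times\R^k:\ \ell_0(z)\le t+z^Ty\le u_0(z)\text{ for all }|z|\le a\big\},
\end{equation}
where $\ell_0$ and $u_0$ are arbitrary functions with values in $[-\infty,\infty]$. These sets are closed and convex. By \eqref{pivot}, the confidence set of any band over \eqref{region} has the form
\begin{equation}\label{CK}
C=\hat\beta+\hat\sigma AK,\quad K\in\cK,\qquad\text{so that}\qquad \vol(C)=\hat\sigma^p\sqrt{\det V}\,\vol(K).
\end{equation}
For a standard band $K$ is non-random, and the coverage probability is $P(K)$.

\subsection{Properties of the construction}\label{sec61}

Fix $h>0$. Put $\rho=h/a$ and $r_0=ah/(1+a^2)\in(0,\rho)$, and let
\[
Q(r)=r^2+(h-ar)^2=\frac{h^2}{1+a^2}+(1+a^2)(r-r_0)^2 .
\]
For $h/\sqrt{1+a^2}\le R\le\rho$ the equation $Q(r)=R^2$ has roots $r_-\le r_0\le r_+$, and $r_1=\max\{0,r_-\}$. Since $Q(\rho)=\rho^2$, we have $r_+\le\rho$, with equality exactly when $R=\rho$.

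\emph{The balance equation.} If $R=h/\sqrt{1+a^2}$, then $Q>R^2$ on $(r_1,\rho)$ and $B(h,R)<0$. If $R=\rho$, then $Q<R^2$ on $(r_1,\rho)$ and $B(h,R)>0$. Now let $R<R'$, with corresponding lower limits $r_1'\le r_1$. Then
\[
B(h,R')-B(h,R)=\int_{r_1'}^{r_1}\{f(Q(r))-f(R'^2)\}r^{k-1}dr+\{f(R^2)-f(R'^2)\}\int_{r_1}^{\rho}r^{k-1}dr .
\]
The first term is non-negative because $Q\le R'^2$ on $[r_1',r_1]$, and the second is positive. The function $B$ is jointly continuous. Hence \eqref{balance} has a unique solution $R(h)$, which lies in the open interval $(h/\sqrt{1+a^2},\rho)$. The function $R(h)$ is continuous, since it is locally bounded and has a closed graph. From now on $R=R(h)$, so that
\[
0\le r_1<r_0<r_+<\rho,\qquad R<\rho .
\]
The inequality $r_1<r_0$ is equivalent to $s_1<a$.

\emph{The confidence set.} We claim that the band \eqref{band} corresponds in \eqref{CK} to
\[
K_h=\{(t,y):\ |y|\le\rho,\ |t|\le G_h(|y|)\}.
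\]
The conditions $|t+z^Ty|\le w(|z|)$ for all $|z|\le a$ are equivalent to
\[
|t|\le\min_{0\le s\le a}\{w(s)-sr\},\qquad r=|y| .
\]
If $r_1>0$, then $r_1^2+(h-ar_1)^2=R^2$. It follows that the two formulas for $w$ have the same value and the same derivative at $s_1$. The derivative $w'$ increases from $0$ to $r_1$ on $[0,s_1]$ and equals $r_1$ on $[s_1,a]$. If $r_1=0$, then $w\equiv h$. For $r\ge r_1$ the minimum is therefore attained at $s=a$ and equals $h-ar$, which is negative for $r>\rho$. For $r<r_1$ it is attained where $w'(s)=r$ and equals $\sqrt{R^2-r^2}$. This proves the claim. In particular $K_h\in\cK$, and polar coordinates give $P(K_h)=\gamma(h)$.

For $r=w'(s)$ one has $G_h(r)+sr=w(s)$. Consequently
\begin{equation}\label{taut}
\max_{(t,y)\in K_h}(t+z^Ty)=w(|z|)\qquad\text{for all }|z|\le a .
\end{equation}

\emph{The level equation.} For each $r>0$ the value $G_h(r)$ is continuous in $h$, so $\gamma$ is continuous by dominated convergence. The set $K_h$ lies in the double cone $\{|t|+a|y|\le h\}$ and contains the centred ball of radius $h/\sqrt{1+a^2}$. Hence $\gamma(h)\to0$ as $h\to0$, and $\gamma(h)\to1$ as $h\to\infty$. Thus \eqref{level} has a solution.

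\subsection{An inequality between probability and volume}\label{sec62}

As in the Neyman--Pearson lemma, we maximize a Lagrangian. The first step of the proof is a Steiner symmetrization. The last step is the elementary half of the Kantorovich duality between Lipschitz functions and transport of mass, applied along rays.

\begin{lemma}\label{lem}
Let $h>0$ and $\lambda=f(R(h)^2)$. For every $K\in\cK$,
\begin{equation}\label{lagr}
P(K)-\lambda\vol(K)\ \le\ P(K_h)-\lambda\vol(K_h),
\end{equation}
with equality only if $K=K_h$.
\end{lemma}

\begin{proof}
We may assume that $\vol(K)<\infty$. Write $G=G_h$.

\emph{Step 1: the sections of $K$.} If $K$ is not empty, use \eqref{class} to define
\[
g_+(y)=\inf_{|z|\le a}\{u_0(z)-z^Ty\},\qquad g_-(y)=\sup_{|z|\le a}\{\ell_0(z)-z^Ty\}.
\]
Then $K=\{(t,y):g_-(y)\le t\le g_+(y)\}$, and $g_\pm(y)\le g_\pm(y')+a|y-y'|$ for all $y,y'$. As $K$ is not empty, $g_+>-\infty$ and $g_-<\infty$ at one point, and hence everywhere. If one of these functions were infinite at some point, it would be infinite everywhere, and $K$ would have infinite volume. So both are finite and Lipschitz with constant $a$.

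The section of $K$ at $y$ has length $2g(y)$, where $g=\frac12\max\{g_+-g_-,0\}$. If $K$ is empty, put $g=0$. In both cases $g$ is integrable, and
\begin{equation}\label{lip}
g\ge0,\qquad |g(y)-g(y')|\le a\,|y-y'| .
\end{equation}
For $r,v\ge0$ define
\[
\Psi(r,v)=\int_0^v\{f(r^2+t^2)-\lambda\}\,dt .
\]
The function $t\mapsto f(r^2+t^2)$ is even and strictly decreasing in $|t|$. Its integral over an interval of given positive length is therefore maximal exactly when the interval is centred at $0$. By Fubini's theorem,
\begin{equation}\label{step1}
P(K)-\lambda\vol(K)\ \le\ 2\int_{\R^k}\Psi\big(|y|,g(y)\big)\,dy .
\end{equation}
Equality holds if and only if almost all sections of positive length are centred. In particular it holds for $K_h$, with $g(y)=G(|y|)$.

\emph{Step 2: linearization.} The function $\Psi(r,\cdot)$ is strictly concave on $[0,\infty)$. Its derivative at $G(r)$ is
\[
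q(r)=f\big(r^2+G(r)^2\big)-\lambda .
\]
Hence
\begin{equation}\label{step2}
\Psi\big(|y|,g(y)\big)\ \le\ \Psi\big(|y|,G(|y|)\big)+q(|y|)\,\{g(y)-G(|y|)\},
\end{equation}
with equality only if $g(y)=G(|y|)$. All terms are integrable, since $f$ is bounded.

The quantity $r^2+G(r)^2$ equals $R^2$ on $[0,r_1)$, equals $Q(r)$ on $[r_1,\rho]$, and equals $r^2>R^2$ on $(\rho,\infty)$. Therefore
\begin{equation}\label{signs}
q=0\ \text{ on }[0,r_1),\qquad q>0\ \text{ on }(r_1,r_+),\qquad q<0\ \text{ on }(r_+,\infty).
\end{equation}
The balance equation \eqref{balance} states that
\begin{equation}\label{zero}
\int_{r_1}^{\rho}q(r)\,r^{k-1}\,dr=0 .
\end{equation}

\emph{Step 3: the linear term.} Fix a unit vector $\theta\in\R^k$ and put $D(r)=g(r\theta)-G(r)$. On $[r_1,\rho]$ the function $G$ has slope $-a$. By \eqref{lip}, $D$ is non-decreasing there. From \eqref{zero} and \eqref{signs} we obtain
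\[
\int_{r_1}^{\rho}q(r)D(r)\,r^{k-1}dr=\int_{r_1}^{\rho}q(r)\{D(r)-D(r_+)\}\,r^{k-1}dr\ \le\ 0,
\]
because the last integrand is non-positive on both sides of $r_+$. On $(\rho,\infty)$ we have $q<0$ and $D(r)=g(r\theta)\ge0$, and on $[0,r_1)$ we have $q=0$. Thus $\int_0^\infty q(r)D(r)r^{k-1}dr\le0$. Integration over $\theta$, which is a sum over $\theta=\pm1$ if $k=1$, gives
\[
\int_{\R^k}q(|y|)\,\{g(y)-G(|y|)\}\,dy\ \le\ 0 .
\]
Together with \eqref{step1} and \eqref{step2} this proves \eqref{lagr}.

\emph{Step 4: equality.} Equality in \eqref{lagr} forces equality in \eqref{step1}, and equality in \eqref{step2} for almost all $y$. By continuity, $g(y)=G(|y|)$ for all $y$, and $g_\pm(y)=\pm G(|y|)$ for $|y|<\rho$. Hence $K$ and $K_h$ have the same non-empty interior. Both sets are closed and convex, so they coincide.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{sec63}

Let $h$ be any solution of \eqref{level}. Part (b) was shown in Section~\ref{sec61}. If $K\in\cK$ and $P(K)\ge1-\alpha=P(K_h)$, then Lemma~\ref{lem} gives
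\[
\lambda\{\vol(K)-\vol(K_h)\}\ \ge\ P(K)-P(K_h)\ \ge\ 0 .
\]
If the two volumes are equal, equality holds in \eqref{lagr}, and so $K=K_h$. In that case \eqref{taut} and the symmetry of $K_h$ show that $u_0(z)\ge w(|z|)$ and $\ell_0(z)\le-w(|z|)$. By \eqref{CK} this proves (c).

The assertions on $B$ in part (a), and the continuity of $\gamma$, were shown in Section~\ref{sec61}. Suppose that $\gamma(h)=\gamma(h')$. Then $K_h$ and $K_{h'}$ both have minimal volume at this level, so they coincide. The largest value of $|y|$ on $K_h$ is $h/a$, and therefore $h=h'$. Thus $\gamma$ is continuous and injective, with limits $0$ and $1$. It is therefore strictly increasing. \qed

\subsection{Proof of Theorem~\ref{thm2}}\label{sec64}

We combine Lemma~\ref{lem} with the Hunt--Stein averaging argument; see \cite{kiefer1957} and, for confidence sets, \cite{hooper1982}. Let $h$ solve \eqref{level}, let $\lambda=f(R(h)^2)$, and put $J=1-\alpha-\lambda\vol(K_h)$. Then
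\begin{equation}\label{J}
P(K)\le J+\lambda\vol(K)\qquad\text{for all }K\in\cK .
\end{equation}

Write $\vartheta=A^{-1}\beta$ and $\hat\vartheta=A^{-1}\hat\beta$. The data are equivalent to $(\hat\vartheta,\hat\sigma,\omega)$, where $\omega$ is the direction of the residual vector. This direction is independent of $(\hat\vartheta,\hat\sigma)$, and its distribution is free of the parameters. For the given band, the set in \eqref{CK} is a function $K(\hat\vartheta,\hat\sigma,\omega)$ of the data. With $W=\hat\sigma/\sigma$ put
\[
M=\sup_{\vartheta,\sigma}\ \E_{\vartheta,\sigma}\big[W^p\vol K(\hat\vartheta,\hat\sigma,\omega)\big].
\]
We have to show that $M\ge\E[W^p]\vol(K_h)$, and we may assume that $M<\infty$.

The joint distribution of $T=(\vartheta-\hat\vartheta)/\hat\sigma$ and $W$ is free of the parameters. For fixed $(T,W)$, the map $(\vartheta,\sigma)\mapsto(\vartheta-\sigma WT,\sigma W)$ preserves the measure $\mu(d\vartheta,d\sigma)=d\vartheta\,d\sigma/\sigma$. Hence every measurable $H\ge0$ satisfies
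\begin{equation}\label{swap}
\int\E_{\vartheta,\sigma}H(\vartheta,\sigma,\hat\vartheta,\hat\sigma,\omega)\,\mu(d\vartheta,d\sigma)
=\int\E H(v+sT,s/W,v,s,\omega)\,\mu(dv,ds).
\end{equation}
For constants $c,N_1,N_2>1$ define the event $E=\{|T|\le c,\ 1/c\le W\le c\}$ and the sets
\[
\Theta_j=\{(v,s):\ |v|\le N_1+jc^2N_2,\ \ c^{-j}\le s\le c^jN_2\},\qquad j=0,1,2 .
\]
On $E$, the relation $(\vartheta,\sigma)\in\Theta_0$ implies $(\hat\vartheta,\hat\sigma)\in\Theta_1$, and $(\hat\vartheta,\hat\sigma)\in\Theta_1$ implies $(\vartheta,\sigma)\in\Theta_2$.

First apply \eqref{swap} to the indicator of the event that $(\vartheta,\sigma)\in\Theta_0$, $(\hat\vartheta,\hat\sigma)\in\Theta_1$ and the band covers. This gives
\[
\{1-\alpha-\PP(E^c)\}\,\mu(\Theta_0)\ \le\ \int_{\Theta_1}\E\,P\big(K(v,s,\omega)\big)\,\mu(dv,ds).
\]
Next apply it to $W^p\vol K(\hat\vartheta,\hat\sigma,\omega)$ times the indicator of the event that $(\vartheta,\sigma)\in\Theta_2$ and $(\hat\vartheta,\hat\sigma)\in\Theta_1$. This gives
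\[
M\,\mu(\Theta_2)\ \ge\ \E[W^p1_E]\int_{\Theta_1}\E\vol K(v,s,\omega)\,\mu(dv,ds).
\]
Combining the two inequalities with \eqref{J}, we obtain
\[
\{1-\alpha-\PP(E^c)\}\,\mu(\Theta_0)\ \le\ J\,\mu(\Theta_1)+\frac{\lambda M}{\E[W^p1_E]}\,\mu(\Theta_2).
\]
The measure $\mu(\Theta_j)$ is proportional to $(N_1+jc^2N_2)^p(\log N_2+2j\log c)$. Divide by $\mu(\Theta_0)$, and let first $N_1$, then $N_2$, and finally $c$ tend to infinity. The result is $1-\alpha\le J+\lambda M/\E[W^p]$. By the definition of $J$ this is the assertion. \qed

\subsection{Proof of Theorems~\ref{thm3} and~\ref{thm4}}\label{sec65}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Take any square matrix $A$ with $AA^T=V$, and let $\mathcal E$ be the set of directions of the vectors $A^T(1,x^T)^T$, $x\in\cX$. It is a compact subset of an open hemisphere and has an interior point $e_0$. In terms of the pivot $T$, the hyperbolic band corresponds to the convex body
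\[
H=\{T:\ |e^TT|\le c\text{ for all }e\in\mathcal E\}.
\]
Its radial function $\varphi(\theta)=c/\max_{e\in\mathcal E}|e^T\theta|$ is continuous and at least $c$. It exceeds $c$ on the boundary of the hemisphere. Hence, with integrals over the unit sphere,
\[
\bar f:=\frac{\int f(\varphi(\theta)^2)\,\varphi(\theta)^p\,d\theta}{\int\varphi(\theta)^p\,d\theta}\ <\ f(c^2).
\]
For $\varepsilon>0$ define
\[
H_\varepsilon=\big\{T:\ |e^TT|\le c\max\{1,(1+\varepsilon)|e^Te_0|\}\text{ for all }e\in\mathcal E\big\}.
\]
This set and all its dilates correspond to standard bands. We have $H\subset H_\varepsilon\subset(1+\varepsilon)H$, and $(1+\varepsilon)ce_0\in H_\varepsilon\setminus H$. Thus $\delta_\varepsilon=\vol(H_\varepsilon\setminus H)$ is positive and tends to $0$ with $\varepsilon$.

If $T\in H_\varepsilon\setminus H$, some $e\in\mathcal E$ satisfies $|e^TT|>c$ and $|e^Te_0|>1/(1+\varepsilon)$. Any limit $T_0$ of such points as $\varepsilon\to0$ therefore lies in $H$ and satisfies $|e_0^TT_0|=c$. The function $e\mapsto|e^TT_0|$ then has a local maximum on the sphere at $e_0$, which forces $T_0=\pm ce_0$. It follows that
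\[
P(H_\varepsilon)-P(H)=\{f(c^2)+o(1)\}\,\delta_\varepsilon .
\]
Choose $\tau_\varepsilon<1$ with $\vol(\tau_\varepsilon H_\varepsilon)=\vol(H)$. The shell $H_\varepsilon\setminus\tau_\varepsilon H_\varepsilon$ has volume $\delta_\varepsilon$. Moreover $\tau_\varepsilon\to1$, and the radial function of $H_\varepsilon$ converges uniformly to $\varphi$. Polar coordinates give
\[
P(H_\varepsilon)-P(\tau_\varepsilon H_\varepsilon)=\{\bar f+o(1)\}\,\delta_\varepsilon .
\]
For small $\varepsilon$ the set $\tau_\varepsilon H_\varepsilon$ thus has the volume of $H$ and probability greater than $1-\alpha$. A slightly smaller dilate still has level $1-\alpha$ and has smaller volume than $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The linear band corresponds to the double cone $D_h=\{(t,y):|t|+a|y|\le h\}$. By Theorem~\ref{thm1} it is optimal if and only if $D_h=K_{h'}$ for some $h'$. A comparison of the largest values of $|y|$ shows that then $h'=h$. Further, $K_h=D_h$ holds if and only if $r_1=0$, that is, if and only if $R(h)\ge h$.

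Suppose that $a\ge1$. Then $R(h)<h/a\le h$, so the band is not optimal. Condition \eqref{crit} fails as well, because $(1-s)^2+s^2/a^2<1$ for $0<s<1$.

Suppose that $a<1$. Then $R=h$ is an admissible argument of $B(h,\cdot)$, with $r_1=0$. By monotonicity, $R(h)\ge h$ is equivalent to $B(h,h)\le0$. The substitution $r=sh/a$ turns this inequality into \eqref{crit}.

The critical value $h$ is the $(1-\alpha)$-quantile of $|t|+a|y|$. As $a\to0$ it converges to the $(1-\alpha)$-quantile of $|t|$, which is positive and finite. The left-hand side of \eqref{crit} then tends to $0$ by dominated convergence, while the right-hand side has a positive limit. So \eqref{crit} holds for small $a$.

Finally, \eqref{never} is equivalent to
\[
k\int_0^1\Big\{(1-s)^2+\frac{s^2}{a^2}\Big\}s^{k-1}ds=\frac2{(k+1)(k+2)}+\frac k{(k+2)a^2}\ \le\ 1 .
\]
The function $f$ in \eqref{density} is strictly convex and decreasing. Under \eqref{never}, Jensen's inequality therefore shows that the left-hand side of \eqref{crit} is greater than $f(h^2)$.
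\end{proof}

\end{document}
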